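\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\mech}{(Z,\mathbf{P},\mathbf{Q})}
\newcommand{\Lap}{\mathcal{L}_{\epsilon}}
\newcommand{\cost}{\operatorname{cost}}

\title{Differential Privacy with Multiple Selections:\\ A Short Proof that Laplace Noise is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user holding a private real number sends a randomized signal to a server, receives $k$ results, and keeps the nearest one. Goel, Jiang, Korolova, Munagala and Sarmasarkar proved that, under geographic differential privacy, Laplace noise minimizes the worst-case expected disutility of the user, and they determined the optimal response of the server. Their argument develops a duality theory for infinite-dimensional linear programs and fits a dual solution through a family of differential equations. We give a short, self-contained proof of their theorem in which one change of variables replaces this machinery. Privacy bounds the hazard rate of the posterior, so each side of the posterior can be contracted onto an exponential distribution, and a contraction cannot increase the distance to the nearest result. The proof also removes the growth condition on the disutility function.
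\end{abstract}

\section{Introduction}

Suppose that a user wants a recommendation from a server that she does not trust with her query. She can randomize the query, at the price of a less relevant answer. In the \emph{multi-selection} architecture of Goel et al.~\cite{GJKMS}, the server makes up for part of this loss by returning $k$ candidates, among which the user chooses on her own device. For queries on the real line, the main theorem of~\cite{GJKMS} identifies an optimal mechanism: the user adds Laplace noise, and the server places $k$ results at fixed offsets from the signal. The expected distance to the nearest result is then of order $1/(\epsilon k)$.

The mechanism is easy to describe, but the known proof of its optimality is long. This leads to our question: \emph{is there a direct reason why no private mechanism can do better?} We give one. Whatever the server returns, the uncertainty that remains about the query, on either side of the median result, is a stretched copy of an exponential distribution. Stretching only makes a distribution harder to cover with a given number of points, and Laplace noise is the case with no stretching.

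\subsection{System Architecture and Definitions}

We work in the model in which the main theorem of~\cite{GJKMS} is stated, where both users and results are points of $\real$. Fix $\epsilon>0$ and an integer $k\ge1$.

\subsubsection{Privacy}

\begin{definition}[geographic differential privacy \cite{ABCP,KHP}]
A family $\{P_u\}_{u\in\real}$ of probability measures on a measurable space $Z$ is \emph{$\epsilon$-geographically differentially private}, or \emph{private} for short, if
\begin{equation}\label{eq:privacy}
P_u(S)\le e^{\epsilon|u-v|}P_v(S)\qquad\text{for all $u,v\in\real$ and all measurable $S\subseteq Z$.}
\end{equation}
\end{definition}

We write $\Lap(u)$ for the Laplace distribution with density $s\mapsto\frac{\epsilon}{2}e^{-\epsilon|s-u|}$. The family $\{\Lap(u)\}_{u\in\real}$ is private by the triangle inequality.

\subsubsection{Multi-selection architecture}

A \emph{mechanism} $\mech$ has three parts: a measurable space $Z$ of signals, a family $\mathbf{P}=\{P_u\}_{u\in\real}$ of distributions on $Z$, and a Markov kernel $\mathbf{Q}=\{Q_s\}_{s\in Z}$ from $Z$ to $\real^k$. User $u$ sends $s\sim P_u$, and the server answers with $\va\sim Q_s$. The mechanism is private if $\mathbf{P}$ is.

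\subsubsection{Disutility and the cost function}

For a vector $\va$ of any length, put $d(u,\va)=\min_i|u-a_i|$. Let $\h:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. A user who keeps her best result has disutility $\min_i\h(|u-a_i|)=\h(d(u,\va))$. The cost of a mechanism and the optimal cost, both allowed to be infinite, are
\[
\cost\mech=\sup_{u\in\real}\ \E_{s\sim P_u}\ \E_{\va\sim Q_s}\big[\h(d(u,\va))\big],
\qquad
f(\epsilon,k)=\inf_{\mech\text{ private}}\cost\mech .
\]

\subsection{Our results and key technical contributions}

We prove the following theorem. It contains the main theorem of~\cite{GJKMS} (Theorem~1.4 of the arXiv version), together with the explicit formulas to which that theorem refers.

\begin{theorem}\label{thm:main}
Let $\h$ be continuous and nondecreasing, and put $m=\lceil k/2\rceil$.
\begin{enumerate}[label=(\roman*)]
\item There is a vector $\va^*\in\real^k$, whose set of entries is symmetric about $0$, for which the following mechanism is optimal among all private mechanisms: user $u$ sends $s\sim\Lap(u)$, and the server returns $(s+a^*_1,\dots,s+a^*_k)$. Moreover,
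\begin{equation}\label{eq:value}
f(\epsilon,k)=\min_{\va\in\real^k}\ \E_{Y\sim\Lap(0)}\big[\h(d(Y,\va))\big].
\end{equation}
\item The offsets $\va^*$ can be computed recursively by at most $m$ minimizations in one variable, given in \eqref{eq:rec} and \eqref{eq:even} below.
\item If $\h(t)=t$, the optimal cost and the offsets are
\begin{align*}
k\text{ odd:}&& f(\epsilon,k)&=\frac{2}{\epsilon(k+1)}, &&\Big\{\pm\frac2\epsilon\ln\frac mj:\ 1\le j\le m\Big\};\\
k\text{ even:}&& f(\epsilon,k)&=\frac1\epsilon\ln\Big(1+\frac2k\Big), &&\Big\{\pm\frac1\epsilon\ln\frac{m(m+1)}{j^2}:\ 1\le j\le m\Big\}.
\end{align*}
In particular, $f(\epsilon,k)=\Theta(1/(\epsilon k))$.
\end{enumerate}
\end{theorem}

Our contribution is the proof of the lower bound in part (i), where the difficulty of the theorem lies. The proof in~\cite{GJKMS} has four components. It mollifies the mechanism, encodes the problem as a linear program with derivative and integral constraints, and establishes weak duality for that program. It then builds a dual solution by solving a nonlinear differential equation for each $\va\in\real^k$, controlling the sign of the solution at infinity and the dependence of that control on $\va$.

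None of these components is needed here. We average the cost over a nearly flat prior and apply one inequality, Lemma~\ref{lem:contraction}, to each posterior. That inequality is proved by a substitution in a one-dimensional integral. Beyond calculus, we use only the Radon--Nikodym theorem and the standard convergence and Tonelli theorems.

The argument has two by-products. It does not require $\log\h$ to be eventually Lipschitz, as is assumed in~\cite{GJKMS}. It also produces a symmetric optimal response for every $\h$ and both parities of $k$, so the recursion of part (ii) needs no separate symmetry argument.

\subsection{Related Work}

\subsubsection{Differential privacy and multi-selection}

Differential privacy is due to Dwork et al.~\cite{DMNS}, and its geographic version to Andr\'es et al.~\cite{ABCP}. The closest work to ours is~\cite{GJKMS}, which contains the only earlier proof of Laplace optimality for multi-selection that we know of. A follow-up~\cite{SJGKM} studies the architecture empirically for recommendation systems.

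We prove every step below, but several ingredients come from~\cite{GJKMS}. Merging the user and the server by post-processing is their first step. Our prior $\frac\zeta2e^{-\zeta|u|}$ is one of their dual variables. They also split the line at the median of the results, and their Appendix~B.4 bounds the resulting one-sided integral when the weight is exactly exponential. Finally, the recursion in Section~\ref{sec:server} and its solution for $\h(t)=t$ follow their Section~2.4.

\subsubsection{Optimal DP mechanisms}

Ghosh, Roughgarden and Sundararajan~\cite{GRS} showed that the geometric mechanism is universally optimal for counting queries. Fernandes, McIver and Morgan~\cite{FMM} obtained a continuous analogue for the Laplace mechanism, using expected posterior loss. Koufogiannis, Han and Pappas~\cite{KHP} used linear programming duality to show that Laplace noise has the least mean-squared error among additive noises satisfying~\eqref{eq:privacy}. These results concern one answer and a loss that grows with the distance from it. They do not directly cover $u\mapsto\h(d(u,\va))$, which can have $k$ separate minima.

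\subsubsection{Related work on hazard rates and quantization}

The tools we use are classical. Bounding a minimax risk by Bayes risks under increasingly flat priors is standard~\cite[Chapter~5]{LC}. In reliability theory it is well known that the cumulative hazard turns a continuous lifetime into an exponential one, and that comparing hazard rates with those of an exponential law gives a comparison in the dispersive order; see~\cite{Bart,BK}. The minimization in~\eqref{eq:value} is a scalar quantization problem~\cite{GL}, and the use of memorylessness to design quantizers for exponential and Laplace sources appears in Sullivan~\cite{Sull}. Our step is to apply the hazard transformation to the posterior of a private mechanism, moving the user and the results together.

\section{Characterizing the Optimal Mechanism: Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:density} expresses privacy as a Lipschitz condition on a log-density. Section~\ref{sec:half} introduces a problem on the half-line and proves the key inequality. Section~\ref{sec:optimal} shows that $f(\epsilon,k)$ equals the value of the half-line problem, and Section~\ref{sec:server} solves that problem.

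\subsection{Removing the signal set}\label{sec:density}

The cost depends on a mechanism only through the law of the response to user $u$, namely
\[
M_u(S)=\int_Z Q_s(S)\,P_u(ds),\qquad S\subseteq\real^k\text{ Borel}.
\]
If $\mathbf{P}$ is private, then so is $\{M_u\}$: integrate $s\mapsto Q_s(S)$ against both sides of the inequality $P_u\le e^{\epsilon|u-v|}P_v$. The measures $M_u$ need not have Lebesgue densities, but they do have densities with respect to $M_0$.

\begin{lemma}\label{lem:density}
If $\{M_u\}$ is private, there is a measurable $g:\real\times\real^k\to(0,\infty)$ such that $M_u(d\va)=g(u,\va)\,M_0(d\va)$ for every $u$, and $u\mapsto\ln g(u,\va)$ is $\epsilon$-Lipschitz for every $\va$.
\end{lemma}

\begin{proof}
For rational $q$, let $g(q,\cdot)$ be a Radon--Nikodym derivative $dM_q/dM_0$, with $g(0,\cdot)=1$. By privacy, $g(q,\va)\le e^{\epsilon|q-r|}g(r,\va)$ holds for all rational $q,r$ when $\va$ is outside a single $M_0$-null set. Reset $g$ to $1$ on that set. Each $\ln g(\cdot,\va)$ is now finite and $\epsilon$-Lipschitz on the rationals, and we extend it to $\real$ by continuity. The function $g(u,\va)=\lim_n g(\lfloor nu\rfloor/n,\va)$ is jointly measurable. Finally, let $q\to u$ in the identity $M_q(S)=\int_S g(q,\va)\,M_0(d\va)$. The left side tends to $M_u(S)$ by privacy. The right side tends to $\int_S g(u,\va)\,M_0(d\va)$ by bounded convergence, since $g(q,\va)\le e^{\epsilon|q|}$.
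\end{proof}

\subsection{A half-line problem and a contraction lemma}\label{sec:half}

One half of a symmetric response consists of $m=\lceil k/2\rceil$ nonnegative points, one of which is $0$ when $k$ is odd. Accordingly, let
\[
K=[0,\infty]^m\quad\text{if $k$ is even},\qquad K=\{0\}\times[0,\infty]^{m-1}\quad\text{if $k$ is odd}.
\]
Infinite entries are allowed only to make $K$ compact, with the conventions $|t-\infty|=\infty$ and $\h(\infty)=\sup\h$. For $\lambda>0$ and $\vb\in K$, define
\[
J(\lambda,\vb)=\int_0^\infty\h(d(t,\vb))\,\lambda e^{-\lambda t}\,dt,
\qquad
V(\lambda)=\inf_{\vb\in K}J(\lambda,\vb).
\]

\begin{lemma}\label{lem:compact}
For each $\lambda>0$, the infimum $V(\lambda)$ is attained at a vector with finite entries. Moreover, $V(\epsilon)\le\liminf_{\lambda\to\epsilon}V(\lambda)$.
\end{lemma}

\begin{proof}
For fixed $t$, the integrand is a continuous $[0,\infty]$-valued function of $(\lambda,\vb)$. By Fatou's lemma, $J$ is lower semicontinuous. Hence $J(\lambda,\cdot)$ has a minimizer on the compact set $K$, and replacing its infinite entries by $0$ does not increase $J$. Now choose $\lambda_n\to\epsilon$ realizing the lower limit, with minimizers $\vb_n$. Along a subsequence $\vb_n\to\vb\in K$, and so $V(\epsilon)\le J(\epsilon,\vb)\le\lim_n V(\lambda_n)$.
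\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[contraction lemma]\label{lem:contraction}
Let $w:\real\to(0,\infty)$ be integrable, with $\ln w$ $\lambda$-Lipschitz. Then for every $\va\in\real^k$,
\[
\int_\real\h(d(u,\va))\,w(u)\,du\ \ge\ V(\lambda)\int_\real w(u)\,du .
\]
\end{lemma}

\begin{proof}
Sort $\va$, and translate $\va$ and $w$ so that the median $\frac12(a_m+a_{k+1-m})$ is $0$. It suffices to prove the inequality with both integrals taken over $[0,\infty)$, because the same statement for $-\va$ and $u\mapsto w(-u)$ covers $(-\infty,0]$.

Let $\vb=(a_{k+1-m},\dots,a_k)$ list the $m$ largest entries. Then $\vb\in K$, and every other entry of $\va$ is at most $-b_1$. Therefore $d(u,\va)=d(u,\vb)$ for $u\ge0$.

For $u\ge0$, put
\[
W(u)=\int_u^\infty w(v)\,dv,\qquad T(u)=\frac1\lambda\ln\frac{W(0)}{W(u)} .
\]
Since $w(v)\ge w(u)e^{-\lambda(v-u)}$ for $v\ge u$, we have $W(u)\ge w(u)/\lambda$. Hence
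\[
0<T'(u)=\frac{w(u)}{\lambda W(u)}\le1 .
\]
Also $T(0)=0$ and $T(u)\to\infty$ as $u\to\infty$. So $T$ is an increasing, $1$-Lipschitz, $C^1$ bijection of $[0,\infty)$. Applying it to each entry of $\vb$ gives a vector $T\vb\in K$ with $d(u,\vb)\ge d(T(u),T\vb)$.

Substitute $t=T(u)$. As $W(u)=W(0)e^{-\lambda t}$, we have $w(u)\,du=W(0)\,\lambda e^{-\lambda t}\,dt$, and therefore
\[
\int_0^\infty\h(d(u,\vb))\,w(u)\,du
\ \ge\ \int_0^\infty\h(d(T(u),T\vb))\,w(u)\,du
\ =\ W(0)\,J(\lambda,T\vb)\ \ge\ W(0)\,V(\lambda).\qedhere
\]
\end{proof}

\subsection{Optimality of Laplace noise addition}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We show that $f(\epsilon,k)=V(\epsilon)$ and that Laplace noise attains this value.

\emph{Upper bound.} Let $Y\sim\Lap(0)$. Suppose that the user sends $s=u+Y$ and the server returns $(s+a_1,\dots,s+a_k)$ for a fixed $\va$. This mechanism is private, and the nearest result is at distance $d(-Y,\va)$ from $u$. Since $Y$ is symmetric, the cost is $\E[\h(d(Y,\va))]$.

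Take a finite minimizer $\vb$ of $J(\epsilon,\cdot)$. Let $\va^*$ list the numbers $\pm b_i$, with $b_1=0$ listed only once if $k$ is odd, so that $\va^*$ has $k$ entries. Then $d(Y,\va^*)=d(|Y|,\vb)$, and $|Y|$ has density $\epsilon e^{-\epsilon t}$ on $[0,\infty)$. Thus the offsets $\va^*$ give cost $J(\epsilon,\vb)=V(\epsilon)$.

\emph{Lower bound.} Take any private mechanism, and let $g$ be given by Lemma~\ref{lem:density}. For $\zeta>0$, put
\[
\pi(u)=\frac\zeta2e^{-\zeta|u|},\qquad w_\va(u)=\pi(u)\,g(u,\va).
\]
Up to normalization, $w_\va$ is the posterior density of the user given the response $\va$, under the prior $\pi$. Its logarithm is $(\epsilon+\zeta)$-Lipschitz. By Tonelli's theorem, $\iint w_\va(u)\,du\,M_0(d\va)=1$, so $w_\va$ is integrable for $M_0$-almost every $\va$. Bounding the supremum over users by the $\pi$-average, and then using Tonelli's theorem and Lemma~\ref{lem:contraction}, we get
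\begin{align*}
\cost\mech
&\ge\int_\real\pi(u)\int_{\real^k}\h(d(u,\va))\,M_u(d\va)\,du\\
&=\int_{\real^k}\left(\int_\real\h(d(u,\va))\,w_\va(u)\,du\right)M_0(d\va)\ \ge\ V(\epsilon+\zeta).
\end{align*}
Letting $\zeta\downarrow0$, Lemma~\ref{lem:compact} gives $\cost\mech\ge V(\epsilon)$.

Hence the mechanism with offsets $\va^*$ is optimal. Equation~\eqref{eq:value} follows, because each expectation in it is the cost of a private mechanism.
\end{proof}

\subsection{Server response to Laplace noise}\label{sec:server}

It remains to find a minimizer $\vb$ of $J(\epsilon,\cdot)$. We may take its entries to be finite and sorted.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $D_j$ be the minimum of $\int_0^\infty\h(d(t,\vb))\,\epsilon e^{-\epsilon t}\,dt$ over $0=b_1\le\dots\le b_j<\infty$. It is attained, by Lemma~\ref{lem:compact} with $2j-1$ in place of $k$. Clearly $D_1=\int_0^\infty\h(t)\,\epsilon e^{-\epsilon t}\,dt$.

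Given $j+1$ points, split the integral at $x=b_2$. On $[0,x]$ the nearest point is $0$ or $x$. The integral over $[x,\infty)$ is $e^{-\epsilon x}$ times the objective for the $j$ points $0=b_2-x\le\dots\le b_{j+1}-x$, and these can be chosen independently of $x$. Therefore
\begin{equation}\label{eq:rec}
D_{j+1}=\min_{x\ge0}\left\{\int_0^x\h(\min\{t,x-t\})\,\epsilon e^{-\epsilon t}\,dt+e^{-\epsilon x}D_j\right\}.
\end{equation}
For odd $k$ we have $V(\epsilon)=D_m$ and $b_1=0$. For even $k$, splitting at $x=b_1$ in the same way gives
\begin{equation}\label{eq:even}
V(\epsilon)=\min_{x\ge0}\left\{\int_0^x\h(x-t)\,\epsilon e^{-\epsilon t}\,dt+e^{-\epsilon x}D_m\right\},
\end{equation}
and we take $b_1$ to be a minimizer. Both minima are attained because optimal vectors exist. If $x_j$ is a minimizer in~\eqref{eq:rec}, then the remaining entries of an optimal $\vb$ are $b_{i+1}=b_i+x_{m-i}$ for $1\le i<m$. The offsets are the numbers $\pm b_i$.
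\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\h(t)=t$. Costs and offsets both scale as $1/\epsilon$, so assume $\epsilon=1$. We show by induction that $D_j=1/j$, starting from $D_1=1$. The integral in~\eqref{eq:rec} equals $(1-e^{-x/2})^2$. With $z=e^{-x/2}$, the expression to be minimized is therefore
\[
(1-z)^2+\frac{z^2}{j}=\frac1{j+1}+\frac{j+1}{j}\Big(z-\frac j{j+1}\Big)^2 .
\]
Thus $D_{j+1}=1/(j+1)$ and $x_j=2\ln\frac{j+1}{j}$. Summing the gaps gives $b_i=b_1+2\ln\frac{m}{m+1-i}$.

For odd $k$, we have $b_1=0$ and $f(1,k)=1/m=2/(k+1)$. For even $k$, the expression in~\eqref{eq:even} is $x-1+(1+\frac1m)e^{-x}$. It is minimized at $b_1=\ln(1+\frac1m)$, where its value is $\ln(1+\frac1m)=\ln(1+\frac2k)$. Setting $j=m+1-i$ gives the stated offsets. In both cases $\frac2{k+2}\le f(1,k)\le\frac2k$.
\end{proof}

\section{Further extensions}

\subsection{Discontinuous disutility}

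Parts (i) and (ii) of Theorem~\ref{thm:main} hold for every nondecreasing $\h:[0,\infty)\to[0,\infty)$. Continuity was used only to show that $J$ is lower semicontinuous. The left-continuous version of $\h$ is lower semicontinuous on $[0,\infty]$ and differs from $\h$ at countably many finite points. The function $d(\cdot,\vb)$ takes each finite value at most $2m$ times. So passing to this version leaves $J$ unchanged, and Fatou's lemma applies as before.

For example, let $\h$ be the indicator of $(r,\infty)$. The points of $[0,\infty)$ within distance $r$ of some entry of $\vb\in K$ form a set of length at most $kr$. Since the exponential density is decreasing, the best such set is $[0,kr]$, and it can be achieved. The least possible worst-case probability that no result lies within distance $r$ of the user is therefore exactly $e^{-\epsilon kr}$.

\subsection{Nonlinear privacy bounds}

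Section~3.1 of~\cite{GJKMS} extends the main theorem to the condition $P_u(S)\le e^{\g(|u-v|)}P_v(S)$, where $\g$ is increasing and convex, $\g(0)=0$, and $0<\g'(0)<\infty$. This condition is equivalent to~\eqref{eq:privacy} with $\epsilon=\g'(0)$. In one direction, convexity gives $\g(t)\ge\epsilon t$. In the other, chaining the condition along $n$ equal steps from $u$ to $v$ gives the exponent $n\,\g(|u-v|/n)$, which tends to $\epsilon|u-v|$. So Theorem~\ref{thm:main} covers this model as well.

\section{Conclusion}

The optimality of Laplace noise for multi-selection comes down to the inequality $w(u)\le\lambda\int_u^\infty w$, which makes the rescaled cumulative hazard of a posterior a contraction. This inequality needs an unbounded half-line, which is consistent with the numerical example in~\cite{GJKMS} where Laplace noise is not optimal on a ring. The argument also relies on the order of the line, and we do not know whether a comparable contraction identifies the optimal mechanism in higher dimensions.

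\end{document}
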